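\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[all,cmtip]{xy}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zi}{(\mathbb Z/p^\infty)}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Decorated Trees and the Levine Conjecture for Every Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

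\begin{abstract}
Conant, Schneiderman and Teichner proved Levine's conjecture, which identifies a group of labeled trees with the kernel of the bracket on a free quasi-Lie algebra. We prove the same statement, in all orders, for trees decorated by an arbitrary group $\pi$. These trees form the target of the intersection invariants of Whitney towers in $4$-manifolds with fundamental group $\pi$. In the presence of an orientation character we find the kernel of Levine's map, which is generated by trees symmetric under an orientation-reversing involution. As a consequence we identify the torsion in all these groups of trees. The main step is to show that $H_1(G;\Lie(N))=0$ for every subgroup $G$ of the symmetric group $\Sigma_N$.
\end{abstract}

\maketitle

\section{Introduction}

Unitrivalent trees, taken modulo the antisymmetry and IHX relations, describe the leading terms of several filtrations in low-dimensional topology. For classical links and homology cylinders the leaves are labeled by a finite set $\{1,\ldots,m\}$, and the trees with $n$ trivalent vertices span a group $\cT_n(m)$. Levine \cite{L2,L3} defined a map $\eta'_n$ from $\cT_n(m)$ to the kernel of the bracket on a free quasi-Lie algebra, and conjectured that it is an isomorphism. Conant, Schneiderman and Teichner \cite{CST} proved this using discrete Morse theory.

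When the ambient manifold has a fundamental group $\pi$, the trees acquire decorations. Schneiderman and Teichner \cite{ST} assigned to an order $n$ Whitney tower on $m$ surfaces in a $4$-manifold an element of a group $\cT_n(\pi,m)$ of $\pi$-decorated trees. This element generalizes Wall's intersection numbers, and its vanishing allows one to raise the order of the tower. In this paper we prove Levine's conjecture for these groups, with no hypothesis on $\pi$ or $n$.

For a set $S$, let $\cT_n(S)$ be the abelian group generated by unitrivalent trees of \emph{order} $n$, that is, with $n$ trivalent vertices, modulo antisymmetry and IHX. The trivalent vertices are cyclically oriented and the leaves are labeled by elements of $S$. Let $\sL(S)$ be the free Lie ring on generators $X_s$, $s\in S$. Let $\sL'(S)$ be the free quasi-Lie ring, in which the relation $[Y,Y]=0$ is weakened to $[Y,Y']=-[Y',Y]$. We identify iterated brackets with rooted trees, and write $\langle I,J\rangle$ for the unrooted tree obtained by gluing $I$ and $J$ along their roots. Levine's map is
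$$\eta'_n\colon \cT_n(S)\to \Z[S]\otimes\sL'_{n+1}(S),\qquad \eta'_n(t)=\sum_v X_{\ell(v)}\otimes B_v(t).$$
Here $v$ runs over the leaves of $t$, $\ell(v)$ is the label of $v$, and $B_v(t)$ is the bracket obtained by using $v$ as the root.

Now let a group $\pi$ act on $S$. Writing $M_\pi$ for the coinvariants of a $\pi$-module $M$, put
$$\cT_n(\pi,S)=\cT_n(S)_\pi,\qquad \sD'_n(\pi,S)=\Ker\Big(\big(\Z[S]\otimes\sL'_{n+1}(S)\big)_\pi\xrightarrow{\ [\,,\,]\ }\sL'_{n+2}(S)_\pi\Big).$$
For the free $\pi$-set $S=\pi\times\{1,\ldots,m\}$ we write $\cT_n(\pi,m)$ and $\sD'_n(\pi,m)$. This agrees with the definition in \cite{ST}, where the decorations sit on oriented edges. Indeed, one can assign an element $h_v\in\pi$ to each vertex so that the edge from $v$ to $v'$ is decorated by $h_v^{-1}h_{v'}$. The assignment is unique up to a common left translation, and the holonomy relations of \cite{ST} allow one to forget $h_v$ at the trivalent vertices.

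\begin{thm}\label{mainthm}
For every group $\pi$, every $\pi$-set $S$ and every $n\geq 0$, the map $\eta'_n\colon\cT_n(\pi,S)\to\sD'_n(\pi,S)$ is an isomorphism. In particular $\cT_n(\pi,m)\cong\sD'_n(\pi,m)$.
\end{thm}

The main theorem of \cite{CST} is the case of the trivial group. Our proof does not use it.

One can also allow an orientation character $w\colon\pi\to\{\pm1\}$. Let $M^w$ denote $M$ with its action multiplied by $w$. Define $\cT_n(\pi,m)^w$ and $\sD'_n(\pi,m)^w$ as above, with $M_\pi$ replaced by $(M^w)_\pi$ throughout. Thus $\cT_0(\pi,1)^w$ is Wall's group $\Z[\pi]/\langle g-w(g)g^{-1}\rangle$. Call $g\in\pi$ a \emph{reversing involution} if $g^2=1$ and $w(g)=-1$.

\begin{thm}\label{thm:twisted}
Let $m\geq1$. The map $\eta'_n\colon\cT_n(\pi,m)^w\to\sD'_n(\pi,m)^w$ is onto. Its kernel is generated by the trees $\langle J,gJ\rangle$ of order $n$, where $g$ is a reversing involution. It is an isomorphism if and only if $n$ is odd or $\pi$ has no reversing involution.
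\end{thm}

In Section~\ref{sec:torsion} we deduce that each of these groups of trees is the sum of a free abelian group and an elementary abelian $2$-group, and we give generators for the latter. In particular $\cT_{2k}(\pi,m)$ is free abelian for every $\pi$.

The difficulty in Theorem~\ref{mainthm} is that taking coinvariants is not left exact. Put $N=n+2$, and let $\Lie(N)$ be the multilinear part of the free Lie ring on $N$ generators. Each labeling of the $N$ leaves has a symmetry group $G\leq\Sigma_N$, consisting of the permutations of the leaves whose effect on the labels can be undone by an element of $\pi$. The corresponding part of $\Ker\eta'_n$ is a quotient of $H_1(G;\Lie(N))$. In the undecorated case $G$ is a Young subgroup, and the homology of Young subgroups with coefficients in $\Lie(N)$ has been studied by Arone and Kankaanrinta \cite{AK}. If $\pi$ is torsion-free and acts freely, no other groups occur, so that case already follows from \cite{CST}. In general every permutation group occurs, and we prove the following.

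\begin{thm}\label{thm:lie}
Let $N\geq2$ and let $G$ be any subgroup of $\Sigma_N$. Then
$$H_1(G;\Lie(N))=0.$$
More generally, for any $w\colon G\to\{\pm1\}$, the group $H_1(G;\Lie(N)^w)$ is generated by the images of the groups $H_1(\langle\sigma\rangle;\Lie(N)^w)$, where $\sigma\in G$ runs over the reversing involutions.
\end{thm}

We prove this one prime $p$ at a time. From now on $\Z_p$ denotes the $p$-adic integers. Let $E_r=\F_p^r$. For $1\leq i\leq r$, let $g\in E_r$ act on the set $Y_i=\F_p^{i-1}\times\F_p$ by
$$g\cdot(s,a)=(s,\ a+s_1g_1+\cdots+s_{i-1}g_{i-1}+g_i).$$
Let $I_i$ be the kernel of the augmentation $\Z_p[Y_i]\to\Z_p$, and put
$$V_r=I_1\otimes\cdots\otimes I_r .$$
This is the top reduced homology of the join of the $Y_i$, which is modeled on Brown's join decomposition of the poset of cosets \cite{Bro}. On restriction to a $p$-group, $\Z_p\otimes\Lie(N)$ turns out to be a sum of summands of modules induced from the $V_r$. So Theorem~\ref{thm:lie} comes down to a statement about elementary abelian groups.

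\begin{thm}\label{thm:vanish}
For all $p$ and $r$, $H_1(E_r;V_r)=0$. If $p=2$, $r\geq1$ and $w(g)=(-1)^{g_1}$, then $H_1(E_r;V_r^w)$ is generated by the images of the groups $H_1(\langle g\rangle;V_r^w)$ with $g_1=1$.
\end{thm}

The reduction to Theorem~\ref{thm:vanish} uses known techniques. It combines the fixed point sets of the partition complex, studied by Arone, Dwyer and Lesh \cite{ADL} and by Arone and Brantner \cite{AB}, with the Brauer quotient methods of Brou\'e \cite{Br} and Bouc \cite{Bo}. It is consistent with the computations of Bryant, Danz, Erdmann and M\"uller \cite{BDEM}, who found that the non-projective parts of $\Lie(4)$, $\Lie(8)$ and $\Lie(9)$ have elementary abelian vertices. The sources there have dimensions $3$, $21$ and $16$, which are the ranks $\prod_i(p^i-1)$ of the corresponding $V_r$.

The heart of the paper is the proof of Theorem~\ref{thm:vanish}. We divide out one cyclic factor of $E_r$ at a time. The coefficients change at each step, so we need a family of coefficient modules that is preserved by the process. It consists of the homogeneous polynomials $f(u_1,\ldots,u_r,c)$ with coefficients in $\Q_p/\Z_p$ that satisfy $p\,\partial f/\partial c=0$. This choice was suggested by the volume invariants of translational scissors congruence \cite{Du}, and by the Brown--Gitler modules that Hai \cite{Hai} found in Stanley--Reisner rings of matroid complexes. Neither enters the proofs.

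\section{Trees and the homology of permutation groups}\label{sec:trees}

In this section we deduce Theorems~\ref{mainthm} and \ref{thm:twisted} from Theorem~\ref{thm:lie}. Fix $N=n+2$ and write $[N]=\{1,\ldots,N\}$.

\begin{defn}
Let $\cT(N)\subset\cT_n([N])$ and $R(N)\subset\Z^N\otimes\sL'_{N-1}([N])$ be the summands in which every label occurs exactly once. Thus $R(N)=\bigoplus_i X_i\otimes\Lie([N]\setminus i)$, since Lie and quasi-Lie rings have the same multilinear part.
\end{defn}

Recall that for each fixed $j$, the multilinear brackets
\begin{equation}\label{eq:basis}
[X_{i_1},[X_{i_2},\ldots,[X_{i_{N-1}},X_j]\ldots]]
\end{equation}
form a basis of $\Lie(N)$; see \cite[\S3.1]{Ro}. The following sequence is due to Whitehouse \cite{Wh}.

\begin{prop}\label{prop:whitehouse}
The sequence of $\Sigma_N$-modules
$$0\to\cT(N)\xrightarrow{\ \eta'\ }R(N)\xrightarrow{\ [\,,\,]\ }\Lie(N)\to0$$
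is exact.
\end{prop}
\begin{proof}
The composite is zero by the Jacobi identity \cite{L2}. The component of $\eta'$ in the summand $i=N$ regards the leaf $N$ as a root, so it is an isomorphism. By \eqref{eq:basis} with $j=N$, the bracket maps the sum of the other summands isomorphically onto $\Lie(N)$. Exactness follows.
\end{proof}

\begin{lem}\label{lem:G}
Let $G\leq\Sigma_N$ and $w\colon G\to\{\pm1\}$. Then $\eta'\colon(\cT(N)^w)_G\to(R(N)^w)_G$ maps onto the kernel of the bracket. Every element of $\Ker\eta'$ is a linear combination of trees $\langle J,\sigma J\rangle$, where $\sigma\in G$ is a reversing involution.
\end{lem}
\begin{proof}
Proposition~\ref{prop:whitehouse} gives the exact sequence
$$H_1(G;\Lie(N)^w)\to(\cT(N)^w)_G\to(R(N)^w)_G\to(\Lie(N)^w)_G\to0,$$
which is natural in $G$. This proves the first claim. For the second, Theorem~\ref{thm:lie} allows us to assume that $G=\langle\sigma\rangle$ for a reversing involution $\sigma$. If $\sigma$ fixes some $j$, it permutes the basis \eqref{eq:basis} freely, and the group $H_1$ vanishes.

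So suppose that $\sigma$ has no fixed point. By \eqref{eq:basis}, applied after rooting at the leaf $1$, the group $\cT(N)$ has a basis of trees consisting of a path from the leaf $1$ to the leaf $\sigma(1)$, with the other leaves attached along it in some order. The involution $\sigma$ reverses the path and permutes this basis up to sign. A basis element that is preserved up to sign has the form $\pm\langle J,\sigma J\rangle$, and is therefore fixed. Hence the torsion subgroup of $(\cT(N)^w)_G=\cT(N)/(1+\sigma)$ is generated by such trees. It contains the image of $H_1$, because $H_1$ is finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainthm} and \ref{thm:twisted}]
We treat both at once, by letting $S$ be a $\pi$-set such that $w$ is trivial on the stabilizer of each point. Tensoring the three modules of Proposition~\ref{prop:whitehouse} over $\Sigma_N$ with $\Z[S^N]$ gives $\cT_n(S)$, $\Z[S]\otimes\sL'_{n+1}(S)$ and $\sL'_{n+2}(S)$. After we take twisted $\pi$-coinvariants, these groups and the maps between them split as sums over the orbits of $\Sigma_N\times\pi$ on $S^N$.

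Consider the orbit of $(s_1,\ldots,s_N)$. Let $G$ be the group of those $\sigma\in\Sigma_N$ for which some $g\in\pi$ satisfies $gs_i=s_{\sigma(i)}$ for all $i$. By our assumption $w(g)$ depends only on $\sigma$, so it defines a character $w$ of $G$. The summand belonging to this orbit is the sequence $(\cT(N)^w)_G\to(R(N)^w)_G\to(\Lie(N)^w)_G$. Lemma~\ref{lem:G} shows that $\eta'_n$ is onto, and that it is injective if $w$ is trivial. This proves Theorem~\ref{mainthm}.

Now let $S=\pi\times\{1,\ldots,m\}$. Since $\pi$ acts freely, a reversing involution $\sigma\in G$ comes from a reversing involution $g\in\pi$, and the tree $\langle J,\sigma J\rangle$ becomes $\langle J,gJ\rangle$. Conversely, $g$ interchanges the two halves of any tree $\langle J,gJ\rangle$. So the image of this tree under $\eta'_n$ has the form $y+gy$, which vanishes in the twisted coinvariants. This identifies the kernel. The trees $\langle J,gJ\rangle$ have even order, so the kernel is zero for odd $n$.

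It remains to show that the kernel is nonzero when $n=2d-2$ and $g$ is a reversing involution. Write $h$ for the label $(h,1)$. If $n=0$, the mod $2$ count of trees whose pair of labels has the form $\{h,hg\}$ is well defined on $\cT_0(\pi,m)^w$, and is nonzero on $\langle 1,g\rangle$.

Let $d\geq2$. Sending $\langle I,J\rangle$ to the product $IJ$, taken in the tensor algebra modulo commutators, defines a homomorphism from $\cT_n(S)$ to the free abelian group on cyclic words. Its value on a tree is a signed sum, over the $2^n$ choices of cyclic orders at the vertices, of the word read around the tree. Reversing all $n$ cyclic orders preserves the sign and reverses the word. So each cyclic word $X_h^dX_{hg}^d$, being equal to its reverse, has an even coefficient. Let $\mu(t)\in\Z/2$ be half the sum of the coefficients of the distinct words of this form. The set of these words is $\pi$-invariant, so $\mu$ descends to $\cT_n(\pi,m)^w$.

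Put $x=X_1$, $y=X_g$ and $J=\operatorname{ad}_x^{d-1}(y)$. Then $\langle J,gJ\rangle$ is sent to
$$\sum_{i,j=0}^{d-1}(-1)^{i+j}\binom{d-1}{i}\binom{d-1}{j}\,x^iyx^{d-1-i}y^jxy^{d-1-j}.$$
The cyclic word $x^dy^d$ arises only from $(i,j)=(0,0)$ and $(d-1,d-1)$. Hence $\mu\langle J,gJ\rangle=1$.
\end{proof}

\section{Complexes of permutation modules}\label{sec:perm}

In this section we give a criterion for a module to be built from the $V_r$. The splitting arguments are of a standard kind \cite{Br,Bo}, but we include proofs in the form that we need.

Fix a finite $p$-group $P$. A \emph{permutation module} is a module $\Z_p[\Omega]$, where $\Omega$ is a finite $P$-set. A \emph{complex} means a bounded cochain complex of permutation modules. The modules $\Z_p[P/Q]$ are indecomposable and the Krull--Schmidt theorem holds, so a summand of a permutation module is a permutation module. We use Fitting's lemma in the following form: an endomorphism of an indecomposable module or complex is either invertible, or its powers converge $p$-adically to zero.

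For $Q\leq P$, the \emph{Brauer quotient} $M(Q)$ is the quotient of $M^Q$ by $pM^Q$ and the transfers from proper subgroups of $Q$. It is an additive functor to $\F_p[N_P(Q)/Q]$-modules, and $\Z_p[\Omega](Q)=\F_p[\Omega^Q]$. On a map of permutation modules, it extracts the submatrix indexed by the $Q$-fixed basis elements and reduces it mod $p$. In particular it commutes with duals and tensor products of permutation modules.

\begin{lem}\label{lem:split}
Let $f\colon\Z_p[P/Q]\to\Z_p[\Omega]$ be a homomorphism with $f(Q)$ injective. Then $f$ is split injective.
\end{lem}
\begin{proof}
Let $W=N_P(Q)/Q$. The domain of $f(Q)$ is $\F_p[W]$, whose socle is spanned by the sum $\nu$ of the elements of $W$. Since $\nu$ annihilates every non-free $W$-orbit in $\Omega^Q$, the element $f(Q)(\nu)$ has a nonzero component in a free orbit $W\omega$. The stabilizer of $\omega$ is a $p$-group in which $Q$ is its own normalizer, so it equals $Q$. Composing $f$ with the projection to $\Z_p[P\omega]\cong\Z_p[P/Q]$ gives an endomorphism whose Brauer quotient is nonzero on the socle, hence invertible. By Fitting's lemma this endomorphism is invertible.
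\end{proof}

Call a complex \emph{reduced} if it has no nonzero contractible summand. Every complex is the sum of a reduced complex and a contractible one. If the differential $\delta$ is split injective on a submodule $M$ of some $C^i$, then $M\to\delta M$ is a contractible summand of $C$.

\begin{lem}\label{lem:reduced}
Let $C$ be reduced, and let $\Z_p[P/Q]$ be a summand of $C^j$. Then $H^i(C(Q'))\neq0$ for some $Q'\geq Q$ and some $i\leq j$. The same holds for some $Q'\geq Q$ and some $i\geq j$.
\end{lem}
\begin{proof}
Let $i\leq j$ be minimal with $C^i(Q)\neq0$, and choose a summand $\Z_p[P/Q']$ of $C^i$ with $Q'\geq Q$. Then $C^{i-1}(Q')=0$. If $H^i(C(Q'))$ vanished, $\delta(Q')$ would be injective on $C^i(Q')$. By Lemma~\ref{lem:split}, $C$ would not be reduced. For the second statement, apply the first to the dual complex.
\end{proof}

\begin{defn}
A complex $C$ is \emph{admissible} if it satisfies both of the following conditions.
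\begin{enumerate}
\item Each $C^j$ is a sum of modules $\Z_p[P/Q]$ with $Q$ elementary abelian of rank at most $j$. In particular $C^j=0$ for $j<0$.
\item The complex of fixed points satisfies $H^j(C^Q)=0$ whenever $Q$ is elementary abelian of rank less than $j$.
\end{enumerate}
\end{defn}

Summands of admissible complexes are admissible. Our basic example is the $E_r$-complex
$$K_r=\bigotimes_{i=1}^r\big(\Z_p[Y_i]\to\Z_p\big),$$
where each factor is the augmentation, placed in degrees $0$ and $1$. It has $H^0(K_r)=V_r$, and its top term is $K_r^r=\Z_p$.

\begin{lem}\label{lem:model}
If $A\leq P$ is identified with $E_r$, then $\Ind_A^PK_r$ is admissible.
\end{lem}
\begin{proof}
The stabilizer of a basis element of $K_r^j$ is the common kernel of $r-j$ independent linear forms, so it has rank $j$. This gives (i).

Let $Q\leq E_r$ have rank $q$. The set $Y_i$ has a $Q$-fixed point unless the coordinate $g_i$, as a function on $Q$, is linearly independent of $g_1,\ldots,g_{i-1}$. That happens for exactly $q$ values of $i$. For the other values, the $i$th factor of $K_r$ is split surjective over $Q$. So over $Q$ the complex $K_r$ is homotopy equivalent to one in degrees at most $q$, and (ii) holds for $K_r$. It holds for the induced complex by the Mackey formula.
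\end{proof}

\begin{lem}\label{lem:extend}
Let $C$ and $D$ be admissible complexes that vanish above degree $r$. Every homomorphism $f^r\colon C^r\to D^r$ extends to a chain map.
\end{lem}
\begin{proof}
Suppose that $f^i$ has been defined for $i\geq j$, compatibly with $\delta$. On a summand $\Z_p[P/Q]$ of $C^{j-1}$, the map $f^j\delta$ is given by a cocycle of degree $j$ in $D^Q$. The rank of $Q$ is less than $j$, so this cocycle is a coboundary in $D^Q$. A choice of primitive defines $f^{j-1}$ on the summand.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $C$ be a complex such that $H^j(C(Q))=0$ unless $Q$ is elementary abelian of rank $j$. For each elementary abelian subgroup $A\leq P$, fix any identification $A\cong E_r$. Then $H^0(C)$ is a direct sum of direct summands of the modules $\Ind_A^PV_r$.
\end{prop}
\begin{proof}
We may assume that $C$ is reduced and indecomposable. The first part of Lemma~\ref{lem:reduced} gives condition (i). Let $Q$ be elementary abelian of rank $q$. The second part of Lemma~\ref{lem:reduced}, applied to the reduced part of the restriction of $C$ to $Q$, shows that this reduced part vanishes above degree $q$. This gives condition (ii), so $C$ is admissible.

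Let $r$ be the top degree of $C$, and let $\Z_p[P/A]$ be a summand of $C^r$. If $A$ had rank less than $r$, then by (ii) the inclusion of this summand would lift to $C^{r-1}$, and $C$ would not be reduced. So $A$ has rank $r$, and $D=\Ind_A^PK_r$ has top term $D^r=\Z_p[P/A]$. By Lemmas~\ref{lem:model} and \ref{lem:extend}, the projection $C^r\to D^r$ and the inclusion $D^r\to C^r$ extend to chain maps. The composite $C\to D\to C$ is a nonzero idempotent in degree $r$, so by Fitting's lemma it is invertible. Thus $C$ is a summand of $D$, and $H^0(C)$ is a summand of $\Ind_A^PV_r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:vanish}}\label{sec:vanish}

\subsection{Plan of the proof}
Write $\Z/p^\infty=\Q_p/\Z_p$, and $M^*=\Hom(M,\Z_p)$ for a lattice $M$. The Pontryagin dual of $H_1(E_r;V_r)$ is $H^1(E_r;V_r^*\otimes\Z/p^\infty)$, and this duality exchanges corestriction and restriction. We place $\Z/p^\infty=F_0(r)$ in a sequence of $E_r$-modules $F_k(r)$, and prove the following two statements.

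\begin{prop}\label{prop:untwisted}
For all $r,k\geq0$, $H^1(E_r;V_r^*\otimes F_k(r))=0$.
\end{prop}

\begin{prop}\label{prop:twisted}
Let $p=2$, $r\geq1$ and $U_r=I_2\otimes\cdots\otimes I_r$. Every nonzero class in $H^1(E_r;U_r^*\otimes F_k(r))$ has nonzero restriction to some $\langle g\rangle$ with $g_1=1$.
\end{prop}

For $p=2$ we have $I_1\cong\Z_2^w$, so that $V_r^w\cong U_r$. Hence the case $k=0$ of these propositions is Theorem~\ref{thm:vanish}.

Both are proved by induction on $r$. Let $Z=\langle z\rangle$ be the last factor of $E_r$. It acts trivially on $I_1,\ldots,I_{r-1}$. We show that $I_r^*\otimes F_k(r)$ has no first cohomology over $Z$, and that its $Z$-invariants form a direct sum of modules $F_j(r-1)$.

\subsection{The coefficient modules}
\begin{defn}
Let
$$F(r)=\{f\in\Zi[u_1,\ldots,u_r,c]\ :\ p\,\partial f/\partial c=0\},$$
and let $F_k(r)$ be its homogeneous part of total degree $k$.
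\end{defn}

Thus $F(r)$ is a module over $\Z_p[u_1,\ldots,u_r]$. It is the direct sum, over $d\geq0$, of the groups of terms $b(u)c^d$ with $pd\,b=0$.

For $1\leq j\leq d$, the number $\binom dj p^j=pd\binom{d-1}{j-1}p^{j-1}/j$ is divisible by $pd$ in $\Z_p$. Consequently, for $f\in F(r)$ and any polynomials $\alpha=(\alpha_1,\ldots,\alpha_r)$, $\beta$, $\gamma$ over $\Z_p$,
\begin{equation}\label{eq:modp}
f(\alpha,\beta+p\gamma)=f(\alpha,\beta).
\end{equation}
If $\alpha$ does not involve $c$, the chain rule shows that $f(\alpha,\beta)$ is again killed by $p\,\partial/\partial c$. We can therefore let $E_r$ act on $F_k(r)$ by
$$(gf)(u,c)=f(u,\ c+g_1u_1+\cdots+g_ru_r),$$
using any lifts of the $g_i$ to $\Z_p$.

Fix $r\geq1$, and abbreviate
$$F=F(r),\qquad \bar F=F(r-1),\qquad \bar u=(u_1,\ldots,u_{r-1}),\qquad x=u_r.$$
Then $z$ acts by $c\mapsto c+x$, and $E_r/Z=E_{r-1}$. Multiplication by $x$ is injective on $F$, and its image is the kernel of the substitution $x=0$. Put
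$$\wp(y)=y^p-x^{p-1}y,$$
and apply $\wp$ to tuples entry by entry. By the \emph{leading term} of $f\in F$ we mean its nonzero term $b(u)c^d$ with $d$ maximal.

\begin{lem}\label{lem:cyclic}
The following statements hold for all $k$.
\begin{enumerate}
\item $H^2(Z;F_k)=0$.
\item Multiplication by $x$ induces the zero map $H^1(Z;F_k)\to H^1(Z;F_{k+1})$.
\item For $\alpha\in\{0,\ldots,p-1\}^{r-1}$ and $i\geq0$, the map
$$\bar F\to F^Z,\qquad h\mapsto\bar u^\alpha x^i\,h(\wp(\bar u),\wp(c))$$
is an injection of $E_{r-1}$-modules, and $F^Z$ is the direct sum of the images of these maps.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu=1+z+\cdots+z^{p-1}$. Let $f\in F_k$ have leading term $bc^d$. Each argument is an induction on $d$. If $d\geq1$, the coefficient of $c^{d-1}$ in $zf-f$ is $dxb$. So for every $d$,
\begin{equation}\label{eq:invariant}
zf=f\quad\Longrightarrow\quad d\,b=0.
\end{equation}

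(i) We must show that every invariant $f$ lies in $\nu F_k$. Choose a homogeneous $e$ with $pe=b$. By \eqref{eq:invariant} we have $pd\,e=0$, so $ec^d\in F_k$. The element $\nu(ec^d)$ has leading term $bc^d$, and we subtract it from $f$.

(ii) We must show that $\nu f=0$ implies $xf\in(z-1)F_{k+1}$. The leading coefficient satisfies $pb=0$. Choose a homogeneous $e$ with $(d+1)e=b$. Then $p(d+1)e=0$, so $ec^{d+1}\in F_{k+1}$. We have $(z-1)(ec^{d+1})=xf_1$, where $f_1\in F_k$ has leading term $bc^d$ and $\nu f_1=0$. We subtract $f_1$ from $f$.

(iii) Since $\wp(c+x)\equiv\wp(c)$ mod $p$, equation \eqref{eq:modp} shows that $f'\mapsto f'(u,\wp(c))$ maps $F$ into $F^Z$. This map is injective because $\wp(c)$ is monic in $c$. If $f$ is invariant, then \eqref{eq:invariant} shows that $p$ divides $d$ and that $bc^{d/p}\in F$. Subtracting $b\,\wp(c)^{d/p}$ from $f$, we see by induction that the map is onto $F^Z$.

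The ring $\Z_p[\bar u,x]$ is a free module over the polynomial ring $\Z_p[\wp(\bar u)]$, with basis the monomials $\bar u^\alpha x^i$. Applying this to the coefficient of each power of $\wp(c)$ gives the stated decomposition. Equivariance follows from \eqref{eq:modp} and the congruence
$$\wp\Big(c+\sum_{i<r}g_iu_i\Big)\equiv\wp(c)+\sum_{i<r}g_i\wp(u_i)\pmod p.\qedhere$$
\end{proof}

\subsection{The inductive step}
\begin{lem}\label{lem:step}
Let $M=I_r^*\otimes F_k$. Then $H^1(Z;M)=0$, and $M^Z$ is isomorphic as an $E_{r-1}$-module to a finite direct sum of modules $\bar F_j$.
\end{lem}
\begin{proof}
Write $Y=Y_r$. Then $M$ is the quotient of $\Map(Y,F_k)$ by the constant functions, with action $(g\phi)(y)=g\,\phi(g^{-1}y)$. Since $Z$ acts freely on $Y$, we have $H^1(Z;M)\cong H^2(Z;F_k)$. This is zero by Lemma~\ref{lem:cyclic}(i).

We compute $M^Z$ in three steps.

\emph{Step 1: a presentation of $M^Z$.} Let $\cB\subset\Map(Y,F_{k+1})$ consist of the functions $\phi$ for which $\phi(y)|_{x=0}$ does not depend on $y$. It is the sum of the constant functions $F_{k+1}$ and $x\Map(Y,F_k)$, and these two submodules intersect in $xF_k$. So there is a commutative diagram with exact rows:
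$$\xymatrix{
0\ar[r]&F_k\ar[r]\ar[d]^x&\Map(Y,F_k)\ar[r]\ar[d]^x&M\ar[r]\ar@{=}[d]&0\\
0\ar[r]&F_{k+1}\ar[r]&\cB\ar[r]&M\ar[r]&0
}$$
The connecting homomorphism $M^Z\to H^1(Z;F_{k+1})$ of the lower row factors through multiplication by $x$. It vanishes by Lemma~\ref{lem:cyclic}(ii). Hence
$$M^Z\cong\cB^Z/F_{k+1}^Z.$$

\emph{Step 2: the two terms.} A $Z$-invariant function $\phi$ is freely determined by the values $\phi(s,0)$, for $s\in\F_p^{r-1}$. Let $\tilde s\in\Z_p^{r-1}$ be the Teichm\"uller lift of $s$, so that $\tilde s_i^p=\tilde s_i$. Define $\psi_{s,j}\in\bar F_j$ by
$$\phi(s,0)(\bar u+\tilde sx,\,x,\,c)=\sum_{j=0}^{k+1}x^{k+1-j}\,\psi_{s,j}(\bar u,c).$$
Since $z$ acts trivially once $x=0$, the function $\phi$ lies in $\cB$ exactly when $\psi_{s,k+1}$ is independent of $s$.

An element $\bar g\in E_{r-1}$ has the lift $(\bar g,-s\cdot\bar g)\in E_r$, which fixes $(s,0)$. So it acts on $\phi(s,0)$ by $c\mapsto c+\bar g\cdot(\bar u-\tilde sx)$. It therefore acts on each $\psi_{s,j}$ by $c\mapsto c+\bar g\cdot\bar u$, which is the standard action. We obtain an isomorphism of $E_{r-1}$-modules
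\begin{equation}\label{eq:B}
\cB^Z\cong\bar F_{k+1}\oplus\bigoplus_{j=0}^k\ \bigoplus_{s\in\F_p^{r-1}}\bar F_j.
\end{equation}
On the other hand, let $A_j$ be the set of $\alpha\in\{0,\ldots,p-1\}^{r-1}$ with $|\alpha|+pj\leq k+1$. It is empty for $j>k$. By Lemma~\ref{lem:cyclic}(iii),
\begin{equation}\label{eq:FZ}
F_{k+1}^Z\cong\bigoplus_{j=0}^k\ \bigoplus_{\alpha\in A_j}\bar F_j.
\end{equation}

\emph{Step 3: the inclusion is triangular.} Let $h\in\bar F_j$ lie in the summand of \eqref{eq:FZ} indexed by $(j,\alpha)$. Its components $\psi_{s,j'}$ in \eqref{eq:B} are read off from
$$(\bar u+\tilde sx)^\alpha\,x^{k+1-pj-|\alpha|}\,h\big(\wp(\bar u+\tilde sx),\wp(c)\big).$$
Because $\tilde s_i^p=\tilde s_i$, the polynomial $\wp(u_i+\tilde s_ix)$ has no term of degree zero in $u_i$. Its term of degree one is $\lambda_ix^{p-1}u_i$, where $\lambda_i=p\tilde s_i^{p-1}-1$. The lowest term of $\wp(c)$ is $-x^{p-1}c$. It follows that $\psi_{s,j'}=0$ for $j'<j$, and that
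$$\psi_{s,j}=\tilde s^\alpha\,h(\lambda_1u_1,\ldots,\lambda_{r-1}u_{r-1},-c).$$
In other words, $\psi_{s,j}$ is obtained from $h$ by multiplying the coefficient of each monomial by a $p$-adic integer congruent to $(-1)^js^\alpha$ mod $p$.

The functions $s\mapsto s^\alpha$ on $\F_p^{r-1}$ are linearly independent. So for each $j$ we can choose $S_j\subset\F_p^{r-1}$ such that the matrix $(s^\alpha)_{s\in S_j,\alpha\in A_j}$ is square and invertible. Let $\rho$ be the projection of \eqref{eq:B} onto the summands indexed by the pairs $(j,s)$ with $j\leq k$ and $s\in S_j$.

The restriction of $\rho$ to $F_{k+1}^Z$ is block triangular with respect to $j$. Its $j$th diagonal block acts on the coefficients of each monomial by a matrix over $\Z_p$ that is invertible mod $p$. Thus the restriction is an isomorphism, and $\cB^Z=F_{k+1}^Z\oplus\Ker\rho$. We conclude that
$$M^Z\cong\Ker\rho\cong\bar F_{k+1}\oplus\bigoplus_{j=0}^k\bar F_j^{\,\oplus(p^{r-1}-|A_j|)}.\qedhere$$
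\end{proof}

If $U$ is any $\Z_p$-lattice with an action of $E_{r-1}$, then $H^1(Z;U^*\otimes M)=0$ by the lemma. The inflation-restriction sequence then shows that inflation is an isomorphism
\begin{equation}\label{eq:inflation}
H^1(E_{r-1};U^*\otimes M^Z)\xrightarrow{\ \cong\ }H^1(E_r;U^*\otimes I_r^*\otimes F_k).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:untwisted}]
For $r=0$ the group $E_r$ is trivial. For $r\geq1$, apply \eqref{eq:inflation} with $U=V_{r-1}$. By Lemma~\ref{lem:step}, the left side is a sum of groups $H^1(E_{r-1};V_{r-1}^*\otimes F_j(r-1))$, and these vanish by induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twisted}}
Let $p=2$. The case $r=1$ is trivial, so let $r\geq2$. The induction will reduce the problem to a subgroup $B=\{1,z,g,g'\}$ of $E_r$, where $g_1=1$ and $g'=gz$. We treat such subgroups first.

\begin{lem}\label{lem:intersection}
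$(1-g)F_k\cap(1-g')F_k=(1-g)(1-g')F_k$.
\end{lem}
\begin{proof}
The elements $g$ and $g'$ act by $c\mapsto c+v$ and $c\mapsto c+v'$, where the linear forms $v,v'$ are independent mod $2$. So $v$ and $v'$ belong to a system of linear coordinates over $\Z_2$.

Let $f$ lie in the intersection, with leading term $bc^d$. Then $f$ is divisible by $v$ and by $v'$, so $b=vv'b'$ for some $b'$. From $gf=g'f=-f$ we get $2b=0$ and $zf=f$. By \eqref{eq:invariant}, $d$ is even. Choose a homogeneous $e$ with $(d+2)(d+1)e=b'$. As $d+1$ is odd and $2b'=0$, we have $2(d+2)e=0$, so $ec^{d+2}\in F_k$. The element $(1-g)(1-g')(ec^{d+2})$ has leading term $bc^d$. Subtract it from $f$ and use induction on $d$. The reverse inclusion is clear.
\end{proof}

\begin{lem}\label{lem:ranktwo}
A class in $H^1(B;U_r^*\otimes F_k)$ that vanishes on $\langle g\rangle$ and on $\langle g'\rangle$ is zero.
\end{lem}
\begin{proof}
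For $2\leq i<r$ the set $Y_i$ has a $B$-fixed point, since $g_1=1$ and $s_1$ can be chosen freely. So $I_i$ is a permutation module for $B/Z$, and $U_{r-1}^*$ is a sum of copies of $\Z_2$ and $\Z_2[B/Z]$. Each copy of $\Z_2[B/Z]$ contributes $H^1(Z;I_r^*\otimes F_k)=0$. It thus suffices to prove the lemma with $I_r$ in place of $U_r$.

The $B$-set $Y_r$ is a union of orbits $B/\langle g\rangle$ and $B/\langle g'\rangle$. Both types occur, since changing $s_1$ interchanges them. Retracting $Y_r$ onto one orbit of each type shows that $I_r$ is a sum of copies of $\Z_2[B/\langle g\rangle]$ and $\Z_2[B/\langle g'\rangle]$, together with
$$W=\Ker\big(\Z_2[B/\langle g\rangle]\oplus\Z_2[B/\langle g'\rangle]\to\Z_2\big).$$
For the permutation summands the claim follows from Shapiro's lemma.

The module $W^*$ consists of pairs of functions on $B/\langle g\rangle$ and $B/\langle g'\rangle$, modulo a common constant. Taking their difference embeds $W^*$ in $\Z_2[B]$ as the ideal $(1+g,1+g')$. This gives an exact sequence
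$$0\to W^*\to\Z_2[B]\to\Z_2^w\to0,\qquad w(g)=w(g')=-1.$$
So for every $B'\leq B$, the group $H^1(B';W^*\otimes F_k)$ is the Tate group $\widehat H^0(B';F_k^w)$, compatibly with restriction. The norm maps of $B$, $\langle g\rangle$ and $\langle g'\rangle$ on $F_k^w$ are $(1-g)(1-g')$, $1-g$ and $1-g'$. The claim for $W$ now follows from Lemma~\ref{lem:intersection}.
\end{proof}

Now let $\xi\in H^1(E_r;U_r^*\otimes F_k)$ be nonzero. By \eqref{eq:inflation} with $U=U_{r-1}$, it is inflated from a nonzero class $\bar\xi$ on $E_{r-1}$. By Lemma~\ref{lem:step} and induction, $\bar\xi$ is nonzero on some $\langle\bar g\rangle$ with $\bar g_1=1$. Let $B\leq E_r$ be the preimage of $\langle\bar g\rangle$. Inflation is injective on $H^1$, so $\xi$ is nonzero on $B$. By Lemma~\ref{lem:ranktwo} it is nonzero on $\langle g\rangle$ or $\langle g'\rangle$. This proves Proposition~\ref{prop:twisted}, and with it Theorem~\ref{thm:vanish}.

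\section{Proof of Theorem~\ref{thm:lie}}\label{sec:lie}

We apply Proposition~\ref{prop:reduction} to a complex whose zeroth cohomology is $\Z_p\otimes\Lie(N)$. Let $\Pi_N$ be the order complex of the poset of partitions of $[N]$, with the discrete and indiscrete partitions removed. It is homotopy equivalent to a wedge of $(N-3)$-spheres, and there is an isomorphism of $\Z[\Sigma_N]$-modules
\begin{equation}\label{eq:robinson}
\widetilde H^{N-3}(\Pi_N;\Z)\cong\operatorname{sgn}\otimes\Lie(N);
\end{equation}
see \cite[Theorems 2.5 and 4.1, Propositions 2.7 and 3.4]{Ro}. We regard the empty complex as a $(-1)$-sphere, which covers $N=2$.

The fixed point sets that we need are known \cite{ADL,AB}. We give a short proof using the complementation formula of Bj\"orner and Walker \cite{BW}. It says that if $\kappa\neq\hat0,\hat1$ is an element of a finite lattice, and the complements of $\kappa$ form an antichain, then the proper part of the lattice is homotopy equivalent to the wedge, over these complements $\lambda$, of the suspensions of the joins $(\hat0,\lambda)*(\lambda,\hat1)$.

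\begin{lem}\label{lem:fixed}
Let $Q\leq\Sigma_N$ be a $p$-group with $q$ orbits on $[N]$. If $Q$ is elementary abelian of rank $j$, then $\Pi_N^Q$ is homotopy equivalent to a possibly empty wedge of spheres of dimension $q+j-3$. Otherwise $\Pi_N^Q$ is contractible.
\end{lem}
\begin{proof}
We use induction on $|Q|$, the trivial group having been dealt with above. Choose a central subgroup $Z\leq Q$ of order $p$. The partition $\kappa$ into $Z$-orbits belongs to the lattice of $Q$-invariant partitions, and is not discrete. If it is indiscrete, then $N=p$, $Q=Z$ and $\Pi_N^Q$ is empty, as claimed.

Otherwise, let $\lambda$ be a complement of $\kappa$ in this lattice. Then $Z$ permutes the blocks of $\lambda$ transitively, so there are exactly $p$ blocks, each of size $N/p\geq2$. Hence the complements form an antichain and $(\lambda,\hat1)$ is empty. If $Q'$ is the stabilizer of a block, then $Q=Q'\times Z$, and $Q'$ acts faithfully on that block with $q$ orbits. The interval $(\hat0,\lambda)$ is $\Pi_{N/p}^{Q'}$. So $\Pi_N^Q$ is a wedge of suspensions of spaces $\Pi_{N/p}^{Q'}$, and the induction is complete.
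\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
The group $H_1(G;\Lie(N)^w)$ is finite, and its $p$-primary part is the image of $H_1(P;\Z_p\otimes\Lie(N)^w)$ for a Sylow $p$-subgroup $P$ of $G$. So it suffices to prove the statement for $P$, with coefficients in $\Z_p\otimes\Lie(N)^w$.

Let $\Delta_N$ be the order complex of the poset of proper nonempty subsets of $[N]$. It is an $(N-2)$-sphere, and $\Sigma_N$ acts on its reduced homology by the sign. Form
$$C=\widetilde C^*(\Pi_N;\Z_p)\otimes\widetilde C_*(\Delta_N;\Z_p),$$
with $\widetilde C^a\otimes\widetilde C_b$ in cohomological degree $a-b+1$. The simplices of an order complex have preferred orientations, so $C$ is a complex of permutation modules. By \eqref{eq:robinson}, $H^0(C)\cong\Z_p\otimes\Lie(N)$.

If $Q\leq P$ has $q$ orbits on $[N]$, then
$$C(Q)=\widetilde C^*(\Pi_N^Q;\F_p)\otimes\widetilde C_*(\Delta_N^Q;\F_p),$$
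and $\Delta_N^Q$ is a $(q-2)$-sphere. By Lemma~\ref{lem:fixed}, $C(Q)$ is acyclic unless $Q$ is elementary abelian. If $Q$ is elementary abelian of rank $j$, the cohomology of $C(Q)$ lies in degree $(q+j-3)-(q-2)+1=j$. So Proposition~\ref{prop:reduction} applies.

If $w$ is nontrivial on an elementary abelian subgroup $A\leq P$, then $p=2$, and we choose the identification $A\cong E_r$ so that $w(g)=(-1)^{g_1}$. We find that $\Z_p\otimes\Lie(N)^w$ is a sum of summands of the modules $\Ind_A^P(V_r^w)$. By Shapiro's lemma and Theorem~\ref{thm:vanish}, the first homology of each $\Ind_A^P(V_r^w)$ is generated by classes coming from reversing involutions, and is zero if there are none in $A$. This property passes to direct sums and direct summands.
\end{proof}

{\bf Remark:} Theorem~\ref{thm:lie} does not extend to the next degree, nor to coefficients mod $p$. Since $\Lie(2)$ is the sign representation, both $H_2(\Sigma_2;\Lie(2))$ and $H_1(\Sigma_2;\F_2\otimes\Lie(2))$ are nonzero.

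\section{Torsion in the groups of decorated trees}\label{sec:torsion}

Let $S=\pi\times\{1,\ldots,m\}$, and write $i$ for the label $(1,i)$. Translating the first tensor factor to one of the labels $i$ gives an isomorphism
$$\big((\Z[S]\otimes\sL'_{n+1}(S))^w\big)_\pi\cong\Z^m\otimes\sL'_{n+1}(S).$$
So $\eta'_n$ assigns to a decorated tree an $m$-tuple of elements of a free quasi-Lie ring. Levine \cite{L2,L3} showed that $\sL'_{2k+1}(S)=\sL_{2k+1}(S)$, and that there is an exact sequence
$$0\to\Z/2\otimes\sL_k(S)\xrightarrow{\ J\mapsto[J,J]\ }\sL'_{2k}(S)\to\sL_{2k}(S)\to0.$$
He takes $S$ finite, and the general case follows by a direct limit. The groups $\sL_k(S)$ are free abelian.

\begin{thm}\label{thm:torsion}
For all $\pi$, $w$, $m$ and $n$, the group $\cT_n(\pi,m)^w$ is the direct sum of a free abelian group and an elementary abelian $2$-group.
\begin{enumerate}
\item If $n=2k-1$, the torsion subgroup is isomorphic to $(\Z/2)^m\otimes\sL_k(S)$, with $X_i\otimes J$ corresponding to the tree $\langle X_i,[J,J]\rangle$.
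\item If $n$ is even, the torsion subgroup is generated by the trees $\langle J,gJ\rangle$, where $g$ is a reversing involution. In particular $\cT_{2k}(\pi,m)$ is free abelian.
\end{enumerate}
\end{thm}
\begin{proof}
If $n=2k-1$, then $\eta'_n$ is injective by Theorem~\ref{thm:twisted}. It sends $\langle X_i,[J,J]\rangle$ to $X_i\otimes[J,J]$, because the terms rooted in the two copies of $J$ cancel by antisymmetry. So its image contains the whole torsion subgroup of $\Z^m\otimes\sL'_{2k}(S)$. This proves (i).

If $n$ is even, then $\Z^m\otimes\sL'_{n+1}(S)$ is free abelian. By Theorem~\ref{thm:twisted} the kernel of $\eta'_n$ is generated by the trees $\langle J,gJ\rangle$, and each of these equals its own negative. This proves (ii).

In both cases the quotient by the torsion subgroup embeds in a free abelian group, so it is free and splits off.
\end{proof}

Finally, let $\mathcal W$ be an order $n$ Whitney tower on properly immersed simply connected surfaces $A_1,\ldots,A_m$ in an oriented $4$-manifold with fundamental group $\pi$. By \cite[Theorem 2]{ST}, if its intersection tree $\tau_n(\mathcal W)\in\cT_n(\pi,m)$ vanishes, then the $A_i$ are regularly homotopic, relative to the boundary, to surfaces that support a Whitney tower of order $n+1$. Theorems~\ref{mainthm} and \ref{thm:torsion} allow this hypothesis to be checked in a free quasi-Lie ring, and in even orders over the rationals.

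\begin{cor}
If $\eta'_n(\tau_n(\mathcal W))=0$ in $\Z^m\otimes\sL'_{n+1}(S)$, then after a regular homotopy relative to the boundary the $A_i$ support a Whitney tower of order $n+1$. If $n$ is even, the same conclusion holds as soon as $\tau_n(\mathcal W)$ vanishes in $\Q\otimes\cT_n(\pi,m)$.
\end{cor}

\end{document}
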